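\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\tRP}{\widetilde{\mathcal{RP}}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\half}{[\tfrac12]}
\newcommand{\an}[1]{\langle #1\rangle}
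\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\kind}{K_3^{\mathrm{ind}}}

\title[Valuations and the third homology of $\SL_2$]{Valuations and the localization sequence for the third homology of $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute every nontrivial character component of the refined scissors congruence group of a local ring, over $\Z\half$, in terms of valuations, provided the residue field has at least four elements. We deduce that the localization sequence for the third homology of $\SL_2$ is short exact for every discrete valuation ring whose residue field is not of order $2,3,5,7,9$ or $27$. Injectivity fails for each of the last five orders. We also compute $H_3(\SL_2(F),\Z\half)$ for all global fields $F$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and background}
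The subject of this article is the group
\[
\HH(A):=H_3(\SL_2(A),\Z\half)
\]
of a local domain $A$ with maximal ideal $\m$ and residue field $k$. Conjugation by $\GL_2(A)$ makes it a module over the group of square classes of units. Call $k$ \emph{sufficiently large} if it is infinite or has order $p^f$ with $(p-1)f>6$. For such $k$, Hutchinson \cite{H3} showed that the coinvariants of $\HH(A)$ are $\kind(A)\half$, and that the rest of $\HH(A)$ is controlled by the refined scissors congruence group $\RP_1(A)$. For a discrete valuation ring $A$ with field of fractions $F$ he deduced an exact localization sequence
\begin{equation}\label{loc}
0\to \HH(A)\to \HH(F)\to \RP_1(k)\half\to 0
\end{equation}
under three further hypotheses: the group $1+\m$ is $2$-divisible; $A$ has equal characteristic or $k$ is algebraic over $\F_p$; and two auxiliary modules of exponent $3$ vanish. Hutchinson, Mirzaii and Mokari \cite[Theorem A]{HMM} removed these three hypotheses at the cost of the zero on the left. They left open whether $\HH(A)\to\HH(F)$ is injective.

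We show (Theorem \ref{thm:loc}) that \emph{the sequence \eqref{loc} is exact for every discrete valuation ring with}
\[
|k|\notin\{2,3,5,7,9,27\}.
\]
This answers the question of \cite{HMM}, and it also covers the residue fields of order $4,8,16,32$ and $64$, which were excluded there. If $|k|\in\{3,5,7,9,27\}$, then $\HH(A)\to\HH(F)$ is \emph{not} injective for $A=k[[t]]$ (Proposition \ref{prop:sharp}).

The main step is a calculation of $\RP_1(A)$ for any local ring with $|k|\ge4$, fields included. Let $\chi:A^\times\to\{\pm1\}$ be a nontrivial character. We prove (Theorem \ref{thm:structure}) that the $\chi$-component of $\RP_1(A)\half$ vanishes unless $\chi$ factors through a valuation. If it does, there is a coarsest such valuation $w$, and
\[
\RP_1(A)_\chi\cong\PP(k_w)\half ,
\]
where $\PP(k_w)$ is the classical scissors congruence group of the residue field of $w$. This was known for the parity character of a discrete valuation on a field \cite[Theorem 3.7]{H4}. The trivial character needs a different argument: we show, without $K$-theory, that $\PGL_2(A)$ and $\PGL_2(F)$ have the same third homology over $\Z\half$ (Theorem \ref{thm:pgl}).

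The calculation has other consequences. For every global field $F$ there is an exact sequence
\[
0\to\bigoplus_{v\ \mathrm{finite}}\PP(k_v)\half\to\HH(F)\to\kind(F)\half\to0
\]
(Corollary \ref{cor:global}). This was proved for $\Q$ in \cite{H4}, where the general case is raised as a problem, and Cuitun Coronado \cite{CC} treated norm-Euclidean imaginary quadratic fields. The corresponding question of \cite{H4} for $\C(x)$ has a negative answer (Example \ref{exa:curves}). Also, $\HH(A)$ injects into $\HH(F)$ for regular local rings of any dimension which contain a field and have sufficiently large residue field (Corollary \ref{cor:regular}).

\begin{rem}
The method of working one character at a time is due to Hutchinson \cite{H2}. So is the invariance property in Lemma \ref{lem:inv}: see \cite[Section 5]{H4} for fields, and \cite[Section 6]{H3} for a weaker form over local rings. It was developed further in \cite{CC}. What we add is that this invariance either kills the module or produces a valuation. Constructing valuations from multiplicative subgroups is an idea familiar from the theory of rigid elements \cite{AEJ}.
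\end{rem}

\begin{rem}
Two questions are not settled here. The first concerns $k=\F_2$. With the definition of \cite{H3} we have $\RP_1(\F_2)=0$, and \eqref{loc} fails. But that definition is not the appropriate one for $\F_2$ (see \cite{H4,H5}), and for this residue field we prove injectivity only on coinvariants. The second concerns integer coefficients. The integral version of \eqref{loc} is false (Remark \ref{rem:integral}), but we do not decide whether its first map is injective.
\end{rem}

\subsection{Layout of article}
Section \ref{sec:scissors} collects what we need about scissors congruence groups. Section \ref{sec:val} attaches valuations to characters, and Section \ref{sec:structure} contains the calculation of $\RP_1(A)_\chi$. Section \ref{sec:pgl} deals with the trivial character. In Section \ref{sec:loc} we prove the localization theorem, treat the exceptional residue fields, and give the applications.

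\subsection{Some notation}
Throughout, $A$ is a commutative local ring, possibly a field, with maximal ideal $\m$ and residue map $x\mapsto\bar x\in k$. We put
\[
U_1=1+\m,\qquad \W=A^\times\setminus U_1,\qquad \RR_A=\Z[A^\times/(A^\times)^2].
\]
The square class of $a$ is $\an a$, and the elements $\pf a=\an a-1$ span the augmentation ideal $\II_A$. We write $\Lambda=\Z\half$. Homology has coefficients in $\Lambda$ unless others are shown. The diagonal, upper triangular and upper unipotent subgroups of $\SL_2$ are $T$, $B$ and $N$.

A \emph{character} is a homomorphism $\chi:A^\times\to\{\pm1\}$, and $\chi_0$ is the trivial one. For an $\RR_A$-module $M$ we put $M_\chi=\Lambda\otimes_{\RR_A}M$, where $\an a$ acts on $\Lambda$ by $\chi(a)$. Thus $2$ is always inverted in $M_\chi$.

\section{Scissors congruence groups and characters}\label{sec:scissors}

\subsection{Definitions and known results}
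Suppose $|k|\ge4$. The $\RR_A$-module $\RP(A)$ has generators $[x]$, $x\in\W$, and relations
\[
S_{x,y}:\quad [x]-[y]+\an x\Big[\frac yx\Big]-\an{x^{-1}-1}\Big[\frac{1-x^{-1}}{1-y^{-1}}\Big]+\an{1-x}\Big[\frac{1-x}{1-y}\Big]=0
\]
for $x,y\in\W$ with $\bar x\ne\bar y$. Its group of coinvariants is $\PP(A)$, and $\RP_1(A)$ is the kernel of $\lambda_1:\RP(A)\to\II_A^2$, $[x]\mapsto\pf x\pf{1-x}$. For $x\in\W$ put
\[
\psi_1(x)=[x]+\an{-1}[x^{-1}],\qquad \psi_2(x)=\an{1-x}\big(\an x[x]+[x^{-1}]\big),
\]
and let $\tRP(A)$ be the quotient of $\RP(A)$ by the submodule generated by the $\psi_1(x)$. We use the following facts from \cite[Sections 4.1, 4.2]{H3}.
\begin{enumerate}
\item[(a)] $\pf x\psi_i(y)=\pf y\psi_i(x)$ for $x,y\in\W$ and $i=1,2$.
\item[(b)] $C=C_A:=[x]+\an{-1}[1-x]\in\tRP(A)$ does not depend on $x$, and $3C=0$.
\item[(c)] $\RP_1(A)\half$ maps isomorphically onto the kernel of the map
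\[
\tilde\lambda_1:\tRP(A)\half\to\big(\II_A^2/(1+\an{-1})\II_A\big)\half
\]
induced by $\lambda_1$. Also $\tRP(A)_{\chi_0}=\PP(A)\half$.
\end{enumerate}

The functors $M\mapsto M_\chi$ are exact, and an $\RR_A\half$-module $M$ vanishes if all the $M_\chi$ do \cite[Section 3]{H2}. Exactness can therefore be tested one character at a time.

Let $w$ be a Krull valuation on an infinite field $L$, with unit group $U_w$ and residue field $k_w$. Write $\tilde x\in\mathbb P^1(k_w)$ for the residue of $x\in L$. By \cite[Section 5]{H2} (see also \cite[Lemma 3.1]{H4}) there is an $\RR_L$-homomorphism
\begin{equation}\label{spec}
S_w:\tRP(L)\to\RR_L\otimes_{\Z[U_w]}\tRP(k_w),\qquad [x]\mapsto1\otimes[\tilde x],
\end{equation}
where $[0]=C_{k_w}$, $[1]=0$ and $[\infty]=-C_{k_w}$. Here $k_w$ may have two or three elements, with the conventions of \cite{H4}: $\PP(\F_2)$ is cyclic of order $3$ with generator $C_{\F_2}$, and $\PP(\F_3)\half=0$. For every $q$, the group $\PP(\F_q)\half$ is then cyclic, and its order is the odd part of $q+1$ \cite[Section 7]{H1}.

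\subsection{The modules $\RP_1(A)_\chi$}
The next result is contained in \cite{H3} when $|k|\ge10$. We include a proof because we need smaller residue fields.

\begin{prop}\label{prop:chi}
Suppose $|k|\ge4$. If $\chi(-1)=-1$, then $\RP_1(A)_\chi=0$. If $\chi(-1)=1$, then $\RP_1(A)_\chi=\tRP(A)_\chi$, and in this module
\begin{equation}\label{basic}
[x^{-1}]=-[x],\qquad [x]+[1-x]=C,\qquad [x]=\chi(1-x)C\ \text{ if }\chi(x)=-1.
\end{equation}
\end{prop}

\begin{proof}
Put $\epsilon=\chi(-1)$. The $\chi$-component of the target of $\tilde\lambda_1$ is $0$ if $\epsilon=1$ and is $\Lambda$ if $\epsilon=-1$. In $\tRP(A)_\chi$ we have $[x^{-1}]=-\epsilon[x]$ and $[x]+\epsilon[1-x]=C$. We may thus assume $\chi\ne\chi_0$. Since $\W$ generates $A^\times$, some $y\in\W$ has $\chi(y)=-1$. With $c=-\frac12\psi_2(y)$, fact (a) gives
\begin{equation}\label{psi}
\chi(1-x)(\chi(x)-\epsilon)[x]=\psi_2(x)=(\chi(x)-1)c\qquad(x\in\W).
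\end{equation}

Let $\epsilon=1$. Then $[x]=\chi(1-x)c$ whenever $\chi(x)=-1$. One of $x=y$, $x=y^{-1}$ has $\chi(x)=\chi(1-x)=-1$, and so $C=-2c$. As $3C=0$, we get $c=C$.

Let $\epsilon=-1$. Exchanging $x$ and $1-x$ shows that $C=0$. Hence, by \eqref{psi}, $[x]=0$ outside the set $Y=\{x\in\W:\chi(x)=\chi(1-x)=-1\}$. For $x\in Y$ we have $\tilde\lambda_1[x]=4$. If $x,y\in Y$ and $\bar x\ne\bar y$, then $\chi$ is trivial on the last three arguments of $S_{x,y}$, so $[x]=[y]$. Thus $\tilde\lambda_1$ is injective on $\tRP(A)_\chi$, unless possibly $Y$ has exactly one residue. Since $Y$ is stable under $x\mapsto x^{-1}$ and $x\mapsto1-x$, that residue would be $-1$, and $k$ would have characteristic $3$. Take $x\in Y$ and $y\in\W$ with $\bar y\ne-1$. None of the last four arguments of $S_{x,y}$ has residue $-1$. So $[x]=0$, contradicting $\tilde\lambda_1[x]=4$.
\end{proof}

\subsection{The relation with the third homology of $\SL_2$}

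\begin{lem}\label{lem:borel}
If $A$ is a domain and $|k|\notin\{3,5,7,9,27\}$, then $H_n(T(A))\to H_n(B(A))$ is an isomorphism for $n\le3$.
\end{lem}

\begin{proof}
For sufficiently large $k$ this is \cite[Proposition 3.19]{H3}. In the remaining cases $k$ has characteristic $p=2$. The map $A\to A\otimes\Q$ has $p$-primary kernel and cokernel, so $H_j(N(A))=\bigwedge^j_\Q(A\otimes\Q)$ for $j\ge1$. The unit $1+p\in A^\times\cong T(A)$ acts on this vector space by the scalar $(1+p)^{2j}\ne1$. Hence $H_i(T(A),H_j(N(A)))=0$ for $j\ge1$, and the Hochschild--Serre spectral sequence gives the result.
\end{proof}

\begin{prop}\label{prop:hom}
If $A$ is a domain and $|k|\notin\{2,3,5,7,9,27\}$, then the natural map $\HH(A)_\chi\to\RP_1(A)_\chi$ is an isomorphism for every $\chi\ne\chi_0$.
\end{prop}

\begin{proof}
Let $L_\bullet$ be the complex of tuples of points of $\mathbb P^1(A)$ with distinct residues. It has no homology in degrees $1,\dots,|k|-1$ \cite[Lemma 3.21]{H3}. So the spectral sequence of $\RR_A$-modules $E^1_{i,j}=H_i(\SL_2(A),L_j\half)$ computes $H_{i+j}(\SL_2(A))$ for $i+j\le3$. By \cite[Section 3]{H3} we have $E^1_{i,0}=H_i(B(A))$, $E^1_{i,1}=H_i(T(A))$, $E^1_{i,j}=0$ for $i>0$ and $j\ge2$, and $E^2_{0,3}=\RP_1(A)\half$. Square classes act through conjugation by diagonal matrices. By Lemma \ref{lem:borel} they therefore act trivially on $E^1_{i,0}$ and $E^1_{i,1}$ for $i\le3$, and the $\chi$-components of these terms vanish.
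\end{proof}

\section{Characters and valuations}\label{sec:val}

In this section $|k|\ge4$ and $\chi\ne\chi_0$.

\subsection{Adapted valuations}
A \emph{valuation} of $A$ is a map $w:A\to\Gamma\cup\{\infty\}$ obtained from a Krull valuation on the field of fractions of $A/\mathfrak p$, for some prime ideal $\mathfrak p$. We call $\mathfrak p$ the \emph{support} of $w$, and write $k_w$ for the residue field of the Krull valuation. We do not require $w\ge0$ on $A$. We say that $\chi$ \emph{factors through} $w$ if $\chi=\bar\chi\circ w$ for a homomorphism $\bar\chi:w(A^\times)\to\{\pm1\}$. This forces $\chi(-1)=1$. We say that $w$ is \emph{adapted} to $\chi$ if, in addition, $w(A^\times)=\Gamma$ and
\begin{equation}\label{adapted}
\text{for every $\gamma>0$ in $\Gamma$ there is $0<\delta\le\gamma$ with $\bar\chi(\delta)=-1$.}
\end{equation}
Condition \eqref{adapted} says that $\bar\chi$ is nontrivial on every nonzero convex subgroup.

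When $\chi(-1)=1$ we divide $\W$ into four \emph{types}:
\[
\begin{array}{c|cccc}
&\W_0&\W_1&\W_\infty&\W_*\\ \hline
(\chi(x),\chi(1-x))&(-1,1)&(1,-1)&(-1,-1)&(1,1)
\end{array}
\]
The map $x\mapsto1-x$ exchanges $\W_0$ and $\W_1$, the map $x\mapsto x^{-1}$ exchanges $\W_0$ and $\W_\infty$, and each preserves the other two types. In particular $\W_0,\W_1,\W_\infty$ are nonempty. Let
\[
R:=\Z[\W_0]=\Z[\W_1]\subset A
\]
be the subring generated by $\W_0$. Note that $\W_1\subset R^\times$.

\begin{lem}\label{lem:adapted}
\begin{enumerate}
\item For any valuation $w$ of $A$ and any $x\in A$, the value $w(x)$ either lies in $w(A^\times)$ or exceeds every element of $w(A^\times)$.
\item If $\chi$ factors through a valuation, then it has an adapted valuation, which is unique up to isomorphism of value groups.
\item Let $w$ be adapted to $\chi$. If $\chi(U_1)=1$, then $w$ has support $\m$. Otherwise $w(U_1)=\Gamma$.
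\end{enumerate}
\end{lem}

\begin{proof}
(1) If $x\in\m$ and $w(x)<w(u)$ for a unit $u$, then $w(x)=w(x+u)\in w(A^\times)$.

(2) Suppose $\chi$ factors through $w$. By (1), we may replace all values outside $w(A^\times)$ by $\infty$, and so assume $w(A^\times)=\Gamma$. The $\gamma$ for which $\bar\chi$ is trivial on the interval $[0,|\gamma|]$ form a convex subgroup. Dividing by it gives an adapted valuation.

Now let $w$ be adapted. If $x\in\W$ and $\chi(x)=-1$, then $w(x)\ne0$, and $w(x)>0$ exactly when $x\in\W_0$. It follows that $w(\W_1)=0$. For a unit $x$ and $b\in\W_1$, one of $x$ and $x/b$ lies in $\W$. So the units with $\chi(x)=-1$ and $w(x)>0$ form the set $\W_0\cup\W_1\W_0$. By \eqref{adapted}, the other units of positive value are the products of two of these. Thus $\chi$ determines $w$ on $A^\times$. It then determines $w$ on $\m$, since for $x\in\m$ and $u\in A^\times$ we have $w(x)\ge w(u)$ if and only if $w(x+u)\ge w(u)$.

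(3) If the support is $\m$, then $w(U_1)=0$ and $\chi(U_1)=1$. If it is not, then $\m$ contains elements $x$ of any given negative value, and $w(1+x)=w(x)$. So $w(U_1)=\Gamma$ and $\chi(U_1)\ne1$.
\end{proof}

\subsection{A criterion for existence}

\begin{lem}\label{lem:chevalley}
Suppose $\chi(-1)=1$. If $\chi$ has no adapted valuation, then $\W_0$ generates the unit ideal of $R$.
\end{lem}

\begin{proof}
Suppose that a prime ideal $\q$ of $R$ contains $\W_0$. A minimal prime $\q_0\subset\q$ is the contraction of a prime $\mathfrak p$ of $A$. By Chevalley's extension theorem, some valuation ring of the field of fractions of $A/\mathfrak p$ dominates $(R/\q_0)_\q$. The resulting valuation $w$ of $A$ is positive on $\W_0$, negative on $\W_\infty$ and zero on $\W_1$. Fix $b\in\W_1$. If $\chi(x)=-1$, then $x$ or $bx$ lies in $\W_0\cup\W_\infty$, and so $w(x)\ne0$. Hence $\chi$ factors through $w$, and Lemma \ref{lem:adapted}(2) applies.
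\end{proof}

\section{The structure of $\RP_1(A)$}\label{sec:structure}

Let $w$ be adapted to $\chi$, with support $\mathfrak p$. Apply \eqref{spec} to the field of fractions $L$ of $A/\mathfrak p$, and let $L^\times$ act through $\bar\chi\circ w$. This gives a homomorphism
\[
s_w:\RP_1(A)_\chi=\tRP(A)_\chi\to\PP(k_w)\half,\qquad [x]\mapsto[\tilde x].
\]

\begin{thm}\label{thm:structure}
Let $A$ be a local ring with $|k|\ge4$, and let $\chi\ne\chi_0$. If $\chi$ has an adapted valuation $w$, then $s_w$ is an isomorphism. Otherwise $\RP_1(A)_\chi=0$.
\end{thm}

By Proposition \ref{prop:hom}, the same statement holds for $\HH(A)_\chi$ when $A$ is a domain and $|k|\notin\{2,3,5,7,9,27\}$.

The proof occupies this section. By Proposition \ref{prop:chi} we may assume $\chi(-1)=1$. We compute in $Q:=\tRP(A)_\chi$. By \eqref{basic}, the symbol $[x]$ equals $C$, $0$, $-C$ on $\W_0$, $\W_1$, $\W_\infty$ respectively.

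\subsection{Invariance properties of the symbols}

\begin{lem}\label{lem:inv}
Let $x\in\W$.
\begin{enumerate}
\item If $b\in\W_1$ and $bx\in\W$, then $[bx]=[x]$.
\item If $n\in\W_0$ and $x+n\in\W$, then $[x+n]=[x]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $s=(1-x)/(1-bx)$, so that
\[
1-s=\frac{x(1-b)}{1-bx},\qquad 1-bs=\frac{1-b}{1-bx}.
\]
Since $[b]=0$, the relation $S_{x,bx}$ reads
\[
[bx]-[x]=\chi(1-x)\big([s]-\chi(x)[bs]\big).
\]
If $\chi(s)=-1$, then $[s]=\chi(1-s)C=\chi(x)[bs]$, and we are done. If $\chi(s)=1$, then $x$ and $bx$ have the same type, so we need only consider $x\in\W_*$. In that case $s,bs\in\W_1$, and the right side is again zero.

(2) With $b=1-n$ we have $1-x/b=(1-x-n)/b$. Hence $x/b\in\W$, and
\[
[x]=[x/b]=C-[(1-x-n)/b]=C-[1-x-n]=[x+n].\qedhere
\]
\end{proof}

\begin{cor}\label{cor:unram}
If $\chi(U_1)=1$, then reduction induces an isomorphism $\RP_1(A)_\chi\cong\RP_1(k)_\chi$.
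\end{cor}

\begin{proof}
Every defining relation over $k$ lifts to $A$. So it suffices to show that $[ux]=[x]$ for $x\in\W$ and $u\in U_1$. The type of an element depends only on its residue, so we may assume $x\in\W_*$. Take $b\in\W_1$. Then $\bar x\ne\bar b^{-1}$ and $b/u\in\W_1$, whence $[x]=[bx]=[ux]$.
\end{proof}

By this corollary and Lemma \ref{lem:adapted}(3), it is enough to prove the theorem in two cases:
\[
\text{(F) $A$ is a field;}\qquad\qquad\text{(R) $\chi(U_1)\ne1$.}
\]
We assume from now on that one of these holds. A \emph{disc} is a coset $a+\m$ with $a\in\W$.

\begin{lem}\label{lem:discs}
In case (R), every disc meets $\W_0\cup\W_1$, and some disc meets both $\W_0$ and $\W_1$. Each of $\W_0$ and $\W_1$ meets at least two discs.
\end{lem}

\begin{proof}
As $x$ runs through a disc, each of $x$, $1-x$ and $x^{-1}-1$ runs through a coset of $U_1$. So none of $\chi(x)$, $\chi(1-x)$ and $\chi(x)\chi(1-x)$ is constant on the disc. Therefore at least three types occur in it, including two of $\W_0,\W_1,\W_\infty$. The maps $x\mapsto1-x$ and $x\mapsto x^{-1}$ permute the discs, and they generate all permutations of these three types. This proves the first sentence. It also shows that the three types meet the same number $r$ of discs, where $3r\ge2|k\setminus\{0,1\}|\ge4$.
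\end{proof}

\subsection{Characters with an adapted valuation}
Let $w$ be adapted to $\chi$. Then $b\in\W$ lies in $\W_1$ if and only if $w(1-b)>0$ and $\bar\chi(w(1-b))=-1$. In case (R), Lemma \ref{lem:adapted}(3) lets us prescribe $\bar b\in k\setminus\{0,1\}$ and $w(1-b)\in\Gamma$ independently.

We claim that
\begin{equation}\label{cong}
[ux]=[x]\qquad\text{whenever $x,ux\in\W$ and $\gamma:=w(1-u)>0$.}
\end{equation}
In case (R) we may assume $\bar u=1$. Indeed, if $\bar u\ne1$, choose $b\in\W_1$ with $\bar b=\bar u$, and replace $(u,x)$ by $(u/b,bx)$.

There is $\delta>0$ in $\Gamma$ with $\delta\ne\gamma$ and $\bar\chi(\delta)=\bar\chi(\min(\gamma,\delta))=-1$. Take $\delta=3\gamma$ if $\gamma\ne\infty$ and $\bar\chi(\gamma)=-1$; otherwise take $\delta<\gamma$ using \eqref{adapted}. Choose $b\in\W$ with $w(1-b)=\delta$ and $\bar b\notin\{\bar u,\bar x^{-1}\}$. In case (F) there are infinitely many candidates. In case (R) the choice is possible because $\bar u=1$ and $|k|\ge4$. Now $w(1-u/b)=\min(\gamma,\delta)$, so both $b$ and $u/b$ lie in $\W_1$. Lemma \ref{lem:inv} gives $[x]=[bx]=[ux]$, proving \eqref{cong}.

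Thus if $\tilde x\in k_w^\times$, then $[x]$ depends only on $\tilde x$. Comparing with an element of $\W_1$ shows that $[x]=0$ if $\tilde x=1$. By \eqref{basic}, $[x]=C$ if $\tilde x=0$, and $[x]=-C$ if $\tilde x=\infty$.

Every element of $k_w^\times$ is the residue $\tilde x$ of a unit $x$ of $A$. To see this, write it as the residue of a fraction, and scale so that numerator and denominator have value $0$. If either lies in $\m$, add to it a unit of positive value. In case (R) we can also prescribe $\bar x\in k^\times$, by multiplying by an element of $\W_1$ if necessary.

Suppose $|k_w|\ge4$. Distinct elements of $k_w\setminus\{0,1\}$ then lift to $x,y\in\W$ with $\bar x\ne\bar y$, and all the square classes in $S_{x,y}$ act trivially on $Q$. Hence $[\tilde x]\mapsto[x]$ defines a homomorphism $\PP(k_w)\half\to Q$. Its image contains $C$, so it is onto. It is a right inverse of $s_w$, so $s_w$ is an isomorphism.

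If $k_w=\F_3$, take $x\in\W$ with $\tilde x=-1$. Then $[x]=[x^{-1}]=[1-x]$, so $[x]=C=0$ and $Q=0$. If $k_w=\F_2$, then $Q$ is generated by $C$, with $3C=0$, and it maps onto $\PP(\F_2)=\Z/3$. This proves the first assertion of Theorem \ref{thm:structure}.

\subsection{Characters without an adapted valuation}
Now suppose that $\chi$ has no adapted valuation. By Lemma \ref{lem:chevalley}, $\W_0$ generates the unit ideal of $R$.

\begin{lem}\label{lem:reduce}
If $C=0$ and $[x]=0$ for all $x\in R\cap\W$, then $Q=0$.
\end{lem}

\begin{proof}
The set $\Sigma=\{a\in\W:[a]\ne0\}$ lies in $\W_*$ and is stable under $a\mapsto a^{-1}$ and $a\mapsto1-a$. Suppose $a\in\Sigma$.

Let $n\in\W_0$ with $an\in\W$. Put $b=1-n$ and $z=(1-a^{-1})/b$. Then $1-z=(1-an)/(ab)$ is a unit, so $z\in\Sigma\subset\W_*$ by Lemma \ref{lem:inv}. Hence $\chi(1-an)=1$, and $an\in\W_0\subset R$. The same argument applies with $1-a$ in place of $a$.

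If $2\bar a\ne1$, then for each $n\in\W_0$ one of $an$ and $(1-a)n$ lies in $\W$. Either way $an\in R$. As $\W_0$ generates the unit ideal, we get $a\in R$, contrary to hypothesis.

So every element of $\Sigma$ has residue $1/2$. For $b\in\W_1$, Lemma \ref{lem:inv} then shows that $ab\notin\W$, that is, $\bar b=\bar a^{-1}$. In case (F) this puts $a$ in $\W_1$, which is absurd. In case (R) it contradicts Lemma \ref{lem:discs}.
\end{proof}

In case (F), put $[0]=C$ and $[1]=0$. The identities $[x]+[1-x]=C$ and $[bx]=[x]$, for $b\in\W_1$, then hold for all $x\in A$. So does the computation in Lemma \ref{lem:inv}(2). The additive periods of $x\mapsto[x]$ therefore form an $R$-module which contains $\W_0$, and hence contains $R$. So $[x]=[1]=0$ for all $x\in R$, including $x=0$. Lemma \ref{lem:reduce} gives $Q=0$.

For the rest of the section we are in case (R). Put
\[
\Pi=\{t\in\m:[x+t]=[x]\text{ for all }x\in\W\},\qquad J=R\cap\Pi.
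\]

\begin{lem}\label{lem:periods}
$J$ is an ideal of $R$. It contains $n-n'$ whenever $n,n'\in\W_0$ lie in the same disc.
\end{lem}

\begin{proof}
Clearly $\Pi$ is an additive group. Let $b\in\W_1$, $t\in\Pi$ and $x\in\W$. If $\bar x\ne\bar b$, then
\[
[x+bt]=[x/b+t]=[x/b]=[x].
\]
If $\bar x=\bar b$ and $2\bar b\ne1$, apply this to $1-x$ and $-t$ to reach the same conclusion. If $\bar x=\bar b=1/2$, choose $n\in\W_0$ with $\bar n\ne\pm1/2$. In characteristic $3$ such an $n$ exists by Lemma \ref{lem:discs}; otherwise $n=1-b^{-1}$ will do. Then $x+n\in\W$ has residue different from $\bar b$, so
\[
[x+bt]=[x+n+bt]=[x+n]=[x].
\]
Thus $b\Pi\subset\Pi$ for all $b\in\W_1$, and $\Pi$ is an $R$-module.

Now put $b=1-n$, $b'=1-n'$ and $h=b/b'\in U_1$. We claim that $[hx]=[x]$ for all $x\in\W$. This follows from Lemma \ref{lem:inv} if $bx$ or $x/b'$ lies in $\W$, and so it holds unless $\bar x=\bar b=-1$. In that case choose $c\in\W_1$ with $\bar c\ne-1$; then $[hx]=[hcx]=[cx]=[x]$. It follows that
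\[
[x]=[x/h]=C-[1-x/h]=C-[h-x]=[x+1-h].
\]
So $1-h\in\Pi$, and $n-n'=b'(1-h)\in\Pi$.
\end{proof}

\begin{lem}\label{lem:dichotomy}
Either $J=R\cap\m$, or else $k=\F_4$ and $A$ has an ideal $\cc$ of index $4$ in $\m$ with $\chi(1+\cc)=1$.
\end{lem}

\begin{proof}
Suppose $J\ne R\cap\m$. Choose a maximal ideal $\q$ of $R$ with $((R\cap\m)/J)_\q\ne0$; it contains $J$. Choose $n\in\W_0\setminus\q$. Let $\phi:A\to A_\q=(R\setminus\q)^{-1}A$ be the natural map, and view $R_\q$ as a subring of $A_\q$. Put $U^+=U_1\cap\ker\chi$.

For $u\in U^+$, either $n/u$ or $u/n$ lies in $\W_0$. In the first case $n/u-n\in J$, so $\phi(u)\in1+J_\q$. In the second case $u\in R$, and any two such $u$ are congruent modulo $J$ by Lemma \ref{lem:periods}. So $\phi(U^+)$ is a subgroup of $R_\q^\times$ whose image modulo $J_\q$ has order at most $2$.

For $u\in U_1\setminus U^+$ and $b\in\W_1$ we have $bu\in\W_0\cup\W_\infty$, so $u$ or $u^{-1}$ lies in $R$. As $\phi(u^2)\in R_\q^\times$, we get $\phi(u)\in R_\q^\times$.

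Consequently $\phi(\m)\subset R_\q$. Let $E$ be the image of $\m$ in $R_\q/J_\q$. It is nonzero by the choice of $\q$. Its order divides $4$, because $1+E$ is the image of $U_1$. Being a finite $R$-submodule of an $R_\q$-module, $E$ is itself an $R_\q$-module, so its order is a power of $|R/\q|$. But $|R/\q|>2$, since neither $n$ nor the unit $1-n$ lies in $\q$. Hence $|E|=|R/\q|=4$ and $\q E=0$.

Let $\cc=\ker(\m\to E)$. Since $U^+$ has index $2$ in $U_1$ and does not map onto $1+E$, it contains the kernel $1+\cc$. Since $\q\m\subset\cc\ne\m$, the ideal $\q$ contains no unit of $A$. Thus $\q=R\cap\m$ and $A_\q=A$. By Lemma \ref{lem:discs}, $R$ maps onto $k$. So $k=\F_4$ and $R_\q\supset R+\m=A$, and $\cc=J_\q$ is an ideal of $A$.
\end{proof}

If $J=R\cap\m$, then $[x]$ is constant on the intersection of $R$ with any disc. By Lemma \ref{lem:discs}, $C=0$ and $[x]=0$ on $R\cap\W$. So $Q=0$ by Lemma \ref{lem:reduce}.

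In the other alternative of Lemma \ref{lem:dichotomy}, the type of $x$ depends only on $x$ modulo $\cc$. Hence $\cc\subset\Pi$ by Lemma \ref{lem:periods}. There are two discs, each made up of four classes modulo $\cc$. Each of $\chi(x)$, $\chi(1-x)$ and $\chi(x)\chi(1-x)$ takes both of its values twice on these four classes. So each type occurs exactly once in each disc.

Let $a\in\W_*$. Then $1-a$ and $a^{-1}$ both lie in $\W_*$ and in the other disc, so $C=[a]+[1-a]=[a]+[a^{-1}]=0$. Take $b\in\W_1$ in the disc of $a$. Then $ab$ lies in the other disc, and $\chi(ab)=1$. Hence $[a]=[ab]$ equals either $0$ or $[a^{-1}]=-[a]$. Thus $[a]=0$, and again $Q=0$. This completes the proof of Theorem \ref{thm:structure}.\qed

\section{The third homology of $\PGL_2$ of discrete valuation rings}\label{sec:pgl}

Let $A$ be a discrete valuation ring with field of fractions $F$ and uniformizer $\pi$. The map $\SL_2(A)\to\PGL_2(A)$ has kernel $\{\pm1\}$ and cokernel $A^\times/(A^\times)^2$. Hence $H_3(\PGL_2(A))=\HH(A)_{\chi_0}$, and likewise for $F$.

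\begin{thm}\label{thm:pgl}
If $|k|\notin\{3,5,7,9,27\}$, then $H_3(\PGL_2(A))\to H_3(\PGL_2(F))$ is an isomorphism.
\end{thm}

\subsection{Reduction to the Iwahori subgroup}
Let $\PGL_2(F)$ act on $\mathbb P^1(F)$ by fractional linear transformations. Put $D=A$ and $D'=\mathbb P^1(F)\setminus A$. These are the rational ends on the two sides of an edge $e$ of the Bruhat--Tits tree, and they are exchanged by $\omega:x\mapsto1/(\pi x)$. The stabilizer $I$ of $D$ is the image of the group of matrices in $\GL_2(A)$ with lower left entry in $\m$. The stabilizer of the unoriented edge is $I^*=I\rtimes\an\omega$, and
\[
\PGL_2(F)=\PGL_2(A)*_II^*
\]
(see \cite[Chapter II, \S1]{Se}; the analogous amalgam for $\SL_2$ is used in \cite{HMM}). Write $V^\pm$ for the eigenspaces of $\omega$ on a $\Lambda$-module $V$. Since $H_n(I^*)=H_n(I)^+$, the Mayer--Vietoris sequence gives an exact sequence
\begin{equation}\label{mv}
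H_3(I)^-\to H_3(\PGL_2(A))\to H_3(\PGL_2(F))\to H_2(I)^-.
\end{equation}

Let $X$ be the complete bipartite graph on $D$ and $D'$. Then $I^*$ acts on $X$, and the edge joining $0$ to $\infty$ is a fundamental domain for $I$. Its stabilizer in $I$ is $A^\times$, acting by $x\mapsto ax$, and $\omega$ acts on this group by inversion. The two vertex stabilizers are isomorphic to $A\rtimes A^\times$. Taking coinvariants in Lemma \ref{lem:borel} shows that they have the homology of $A^\times$ in degrees at most $3$. Thus the equivariant homology of $X$ satisfies
\[
H_n^I(X)\cong H_n(A^\times)\qquad(n\le3),
\]
compatibly with $\omega$. Since $X$ is a connected graph, there is an $\omega$-equivariant exact sequence
\begin{equation}\label{graph}
\cdots\to H_n^I(X)\to H_n(I)\to H_{n-2}(I,H_1(X))\to H_{n-1}^I(X)\to\cdots.
\end{equation}

\subsection{The module $H_1(X)$}

\begin{lem}\label{lem:graph}
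The map $H_0(I,H_1(X))\to H_1^I(X)$ is injective, and $H_1(I,H_1(X))^-=0$.
\end{lem}

\begin{proof}
Let $M\subset\Lambda[D]$ and $M'\subset\Lambda[D']$ be the kernels of the augmentations. Then $H_1(X)=M\otimes M'$. An element $g\in I^*\setminus I$ reverses the orientation of the edges of $X$, so it acts by $m\otimes m'\mapsto-gm'\otimes gm$.

Let $P$ be the $\Lambda$-module generated by the pairs $(x,x')$ in $D$ with $x-x'\in A^\times$, subject to $(x',x)=-(x,x')$. It maps onto $M$ by $(x,x')\mapsto(x')-(x)$; let $Z$ be the kernel. Transport by $\omega$ defines $P'$ and $Z'$. Let $I^*$ act on $P\otimes P'$ by the same sign rule as above.

The group $I$ is transitive on the pairs generating $P$. In the coordinate $z=x/(x-1)$, the points $0,1$ become $0,\infty$, and $D'$ becomes $U_1$. So the stabilizer $S$ of $(0,1)$ consists of the maps $\sigma_u:z\mapsto uz$ with $u\in U_1$, and it is simply transitive on $D'$. The element $z\mapsto z^{-1}$ of $I$ reverses the pair. By Shapiro's lemma, $H_j(I,P\otimes M')$ is the $(-1)$-eigenspace of inversion on $H_j(S,M')\cong H_{j+1}(U_1)$. Inversion acts trivially on $H_2(U_1)=\bigwedge^2U_1\half$, so
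\begin{equation}\label{shapiro}
H_0(I,P\otimes M')=U_1\half,\qquad H_1(I,P\otimes M')=0.
\end{equation}

The first of these groups maps onto $H_0(I,H_1(X))$. Up to sign, $u$ goes to the $4$-cycle with vertices $0,\infty,1,\sigma_u(\infty)$, in the coordinate $x$. Consider the subgraph of $X$ spanned by $\{0,1\}\cup D'$. Its homotopy quotient by $S$ consists of two classifying spaces of $S$ joined by a path, and there the $4$-cycle has class $\pm(\sigma_u,\sigma_u^{-1})$. On the stabilizer of a vertex $x\in D$, the map to $H_1^I(X)=A^\times\half$ is given by the derivative at $x$. The derivatives of $\sigma_u$ at $0$ and $1$ are $u$ and $u^{-1}$. So the composite $U_1\half\to A^\times\half$ is $u\mapsto u^{\pm2}$. This is injective, which proves the first assertion.

Let $E=P\otimes Z'+Z\otimes P'$ be the kernel of $P\otimes P'\to M\otimes M'$. The $I$-module $P\otimes P'$ is a sum of modules induced from subgroups of order dividing $4$, so its higher homology vanishes. Hence
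\[
H_1(I,H_1(X))=\ker\big(E_I\to(P\otimes P')_I\big).
\]

We claim that $\omega$ acts as $-1$ on $(P\otimes P')_I$. Take a generator $(x,x')\otimes(y,y')$. The edge $e$ is the shortest path between the geodesics $(x,x')$ and $(y,y')$. There is an involution in $\PGL_2(F)$ exchanging $x$ with $y$ and $x'$ with $y'$. It reverses $e$, so it lies in $I^*\setminus I$, and it negates the generator. This proves the claim.

Since $\omega$ exchanges $P\otimes Z'$ and $Z\otimes P'$, every element of $(E_I)^-$ has the form $\alpha-\omega\alpha$ with $\alpha$ coming from $(P\otimes Z')_I$. By the claim, its image in $(P\otimes P')_I$ is that of $2\alpha$. But $(P\otimes Z')_I\to(P\otimes P')_I$ is injective by \eqref{shapiro}. So $(E_I)^-$ injects into $(P\otimes P')_I$, which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pgl}]
By \eqref{graph} and Lemma \ref{lem:graph}, $H_n(A^\times)^-\to H_n(I)^-$ is onto for $n=2,3$. As $H_2(A^\times)^-=0$, the last term of \eqref{mv} vanishes. Inversion on $A^\times$ is realized by conjugation in $\PGL_2(A)$. So $H_3(A^\times)^-$ maps to zero in $H_3(\PGL_2(A))$, and the first map of \eqref{mv} is zero.
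\end{proof}

\section{The localization sequence for discrete valuation rings}\label{sec:loc}

\subsection{The localization theorem}

\begin{lem}\label{lem:extend}
Let $A$ be a regular local ring with $|k|\ge4$ and field of fractions $F$. Suppose that $\chi\ne\chi_0$ has an adapted valuation $w$ whose support $\mathfrak p$ has height $d$. Then $\chi$ has at least $2^d$ extensions $\chi'$ to $F^\times$ which have an adapted valuation and for which $\RP_1(A)_\chi\to\RP_1(F)_{\chi'}$ is an isomorphism.
\end{lem}

\begin{proof}
A regular system of parameters of $A_{\mathfrak p}$ defines a valuation $F^\times\to\Z^d$ which dominates $A_{\mathfrak p}$ and has the same residue field. Composing it with $w$ gives a valuation $w'$ of $F$ with residue field $k_w$ and lexicographically ordered value group $\Z^d\times\Gamma$. It agrees with $w$ on $A^\times$. Extend $\bar\chi$ to $\Z^d\times\Gamma$ in any of the $2^d$ possible ways, and let $\chi'$ be the resulting character of $F^\times$. Then $w'$ is adapted to $\chi'$, and $s_{w'}$ restricts to $s_w$. Now apply Theorem \ref{thm:structure}.
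\end{proof}

Let $A$ be a discrete valuation ring, with valuation $v$ and uniformizer $\pi$. The map \eqref{spec} can be written uniquely as $S_v=1\otimes\delta_0+\an\pi\otimes\delta_\pi$. As in \cite[Section 7.1]{H3}, $\delta_\pi$ induces an $\RR_A$-homomorphism $\HH(F)\to\RP_1(k)\half$ which vanishes on the image of $\HH(A)$.

\begin{thm}\label{thm:loc}
Let $A$ be a discrete valuation ring with field of fractions $F$ and residue field $k$. If $|k|\notin\{2,3,5,7,9,27\}$, then
\[
0\to H_3(\SL_2(A),\Z\half)\to H_3(\SL_2(F),\Z\half)\xrightarrow{\ \delta_\pi\ }\RP_1(k)\half\to0
\]
is an exact sequence of $\RR_A$-modules.
\end{thm}

\begin{proof}
Let $\chi$ be a character of $A^\times$, and let $\chi_\pm$ be its extensions to $F^\times$, with $\chi_\pm(\pi)=\pm1$. We must prove that the complex
\begin{equation}\label{locchi}
0\to\HH(A)_\chi\to\HH(F)_{\chi_+}\oplus\HH(F)_{\chi_-}\to\RP_1(k)_\chi\to0
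\end{equation}
is exact. Put $s_\pm=\delta_0\pm\delta_\pi$. Then $s_\pm$ vanishes on $\HH(F)_{\chi_\mp}$, and $\delta_\pi=\frac12(s_+-s_-)$. The last term of \eqref{locchi} is zero if $\chi(U_1)\ne1$. For nontrivial characters we identify the components of $\HH$ and $\RP_1$ by Proposition \ref{prop:hom}.

\emph{Case (i): $\chi=\chi_0$.} By Theorem \ref{thm:pgl}, $\HH(A)_\chi\to\HH(F)_{\chi_+}$ is an isomorphism. The valuation $v$ is adapted to $\chi_-$, so $s_-$ maps $\HH(F)_{\chi_-}$ isomorphically onto $\PP(k)\half=\RP_1(k)_\chi$. These two facts make the complex exact.

\emph{Case (ii): $\chi\ne\chi_0$ has no adapted valuation.} A valuation of $F$ or of $k$ induces one of $A$. So by Lemma \ref{lem:adapted}(2), neither $\chi_+$ nor $\chi_-$ has an adapted valuation. If $\chi$ descends to $k^\times$, it has none there either. All the terms vanish by Theorem \ref{thm:structure}.

\emph{Case (iii): $\chi$ has an adapted valuation with support $\m$.} By Lemma \ref{lem:extend}, both maps $\HH(A)_\chi\to\HH(F)_{\chi_\pm}$ are isomorphisms. Their composites with $s_\pm$ equal the reduction map, which is an isomorphism by Corollary \ref{cor:unram}. So \eqref{locchi} has the form $0\to Q\to Q\oplus Q\to Q\to0$, where the maps are the diagonal and half the difference.

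\emph{Case (iv): $\chi$ has an adapted valuation $w$ with support $0$.} Now $\chi(U_1)\ne1$, so the last term vanishes. By Lemma \ref{lem:extend} and Theorem \ref{thm:structure}, it suffices to show that at most one of $\chi_\pm$ has an adapted valuation. Let $w'$ be adapted to an extension $\chi'$ of $\chi$. If $w'(\pi)$ exceeded every element of $w'(A^\times)$, then $w'$ would be positive on $\m$, and $\chi$ would be trivial on $U_1$. So $w'(\pi)\in w'(A^\times)$ by Lemma \ref{lem:adapted}(1). Hence $w'(F^\times)=w'(A^\times)$, and the restriction of $w'$ to $A$ is adapted to $\chi$. By uniqueness $w'=w$, and therefore $\chi'=\bar\chi\circ w$.
\end{proof}

\begin{rem}
The proof of Lemma \ref{lem:borel} works in any residue characteristic $p>0$ once $p$ is inverted. Hence for $|k|\in\{5,7,9,27\}$ the same argument proves Theorem \ref{thm:loc} with coefficients in $\Z[1/2p]$.
\end{rem}

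\subsection{The exceptional residue fields}

\begin{prop}\label{prop:sharp}
Let $k=\F_q$ have characteristic $p$, and let $A=k[[t]]$ and $F=k((t))$.
\begin{enumerate}
\item If $q\in\{3,5,7,9,27\}$, then the kernel of $\HH(A)\to\HH(F)$ contains an element of order $p$.
\item For every $q$, the cokernel of $H_3(\SL_2(A),\Z)\to H_3(\SL_2(F),\Z)$ has a cyclic subquotient of order $q+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma_0\subset\SL_2(A)$ be the preimage of $B(k)$.

(1) By Lemma \ref{lem:borel} for $F$, the map $H_3(N(F))\to H_3(B(F))$ is zero. So it suffices to show that $H_3(N(A))$, which is a $p$-primary torsion group, has nonzero image in $\HH(A)$.

Suppose $q\ne7$. The group $\SL_2(k)$ is a retract of $\SL_2(A)$, and its distinct Sylow $p$-subgroups meet trivially. So the $p$-part of $H_3(\SL_2(k),\Z)$ is $H_3(k,\Z)_{k^\times}$, where $u$ acts on $k=N(k)$ by $u^2$. For $q=27$, the action on $\bigwedge^3k\subset H_3(k,\Z)$ is trivial. For $q=3,5,9$, the dual group $H^4(k,\Z)$ contains the space of $\F_p$-valued quadratic forms on $k$. This space has a nonzero invariant element, namely $x^2$ for $q=3,5$ and the norm for $q=9$. In each case the coinvariants are nonzero.

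Suppose $q=7$. Write $x=x_0+x_1t+x_2t^2$ with indeterminates $x_i$. The group $\Gamma_0$ acts on $k[x_0,x_1,x_2]$ by the substitutions $x\mapsto(ax+b)/(cx+d)$ modulo $t^3$. Give $x_i$ and $dx_i$ weight $i+1$, and give $t$ weight $-1$. Since $c\in tA$, the series $(ax+b)/(cx+d)$ has weight at most $1$. So the action preserves the complex $\Omega^\bullet$ of polynomial differential forms in $x_0,x_1,x_2$ of weight at most $6$.

Contraction with the weighted Euler vector field shows that $\Omega^\bullet$ is exact in weights $1,\dots,6$. The space $\Omega^3$ is spanned by $dx_0\,dx_1\,dx_2$. The Jacobian matrix is triangular with determinant $\bar d^{\,-6}=1$, so this form is invariant. The exact sequence
\[
0\to k\to\Omega^0\to\Omega^1\to\Omega^2\to k\to0
\]
therefore defines a class $\alpha\in H^3(\Gamma_0,k)$. The tensor product of the three complexes $k\oplus kx_i\to k\,dx_i$ is an $N(A)$-stable subcomplex of $\Omega^\bullet$. So the restriction of $\alpha$ to $N(A)=A$ is $\pm\beta_0\cup\beta_1\cup\beta_2$, where $\beta_i$ is the coefficient of $t^i$. This class pairs nontrivially with the Pontryagin product $1\wedge t\wedge t^2\in H_3(N(A),\Z)$.

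Now corestrict $\alpha$ to $\SL_2(A)$ and restrict the result to $N(A)$. The group $N(A)$ has two orbits on $\mathbb P^1(k)$. By the double coset formula we obtain $\alpha|_{N(A)}$ plus a class corestricted from $N(tA)$. Since $N(tA)$ is a direct factor of index $7$ in $N(A)$, restriction to it is surjective, and so corestriction from it is zero. Hence $1\wedge t\wedge t^2$ is nonzero in $\HH(A)$.

(2) We have $\SL_2(F)=\SL_2(A)*_{\Gamma_0}K'$, where $K'$ is a $\GL_2(F)$-conjugate of $\SL_2(A)$ \cite{Se}. With integer coefficients, excision gives a map
\[
H_3(\SL_2(F))\to H_3(\SL_2(F),K')\cong H_3(\SL_2(A),\Gamma_0)\to H_3(\SL_2(k),B(k)).
\]
It kills the image of $H_3(K')$, and on $H_3(\SL_2(k))$ it is the natural map. So the cokernel in question has $\operatorname{coker}\big(H_3(B(k),\Z)\to H_3(\SL_2(k),\Z)\big)$ as a subquotient. Away from $p$, these two groups are cyclic of orders $q-1$ and $q^2-1$ (see \cite{H1}).
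\end{proof}

\begin{rem}\label{rem:integral}
For $q=2$, part (2) shows that $\HH(A)\to\HH(F)$ is not onto. So \eqref{loc} fails if $\RP_1(\F_2)$ is defined by the usual presentation, which has no generators.

Part (2) also shows that $2$ must be inverted. Let $q\ge5$ be odd. The refined Bloch group of $\F_q$ has order $(q+1)/2$ \cite[Section 7]{H1}. It is the subgroup of $\RP_1(\F_q)$ killed by the map $\lambda_2:\RP(\F_q)\to\Z/2$, which is nonzero on $[x]$ exactly when $x$ and $1-x$ are both nonsquares. But $\lambda_2$ is the reduction modulo $2$ of $\lambda_1:\RP(\F_q)\to\II_{\F_q}^2\cong\Z$. Hence $\RP_1(\F_q)$ itself has order $(q+1)/2$, which is too small to be the integral cokernel.
\end{rem}

\subsection{Some applications and examples}

\begin{cor}\label{cor:regular}
Let $A$ be a regular local ring with sufficiently large residue field and field of fractions $F$. Then the kernel of $\HH(A)\to\HH(F)$ embeds in the kernel of $K_3(A)\half\to K_3(F)\half$. In particular, it is zero if $A$ contains a field.
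\end{cor}

\begin{proof}
By Theorem \ref{thm:structure} and Lemma \ref{lem:extend}, the $\chi$-component of the kernel vanishes for every $\chi\ne\chi_0$. So the kernel injects into $\HH(A)_{\chi_0}$, which is $\kind(A)\half$ by \cite[Corollary 3.23]{H3}. The map to $\kind(A)\half$ factors naturally through $H_3(\SL(A))=K_3(A)\half$, and the first assertion follows. If $A$ contains a field, then $K_3(A)\to K_3(F)$ is injective by the equicharacteristic case of Gersten's conjecture \cite{Pa}.
\end{proof}

For an infinite field $F$, the kernel of the surjection $\HH(F)\to\kind(F)\half$ is $\II_F\HH(F)$, again by \cite[Corollary 3.23]{H3}. Let $\mathcal V$ be a set of inequivalent discrete valuations of $F$ such that each $a\in F^\times$ has $v(a)=0$ for almost all $v\in\mathcal V$. Each $v$ is adapted to the character $(-1)^v$, and these characters are distinct. Since $s_v(\pf az)=0$ when $v(a)=0$, we get a map
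\begin{equation}\label{sum}
(s_v):\II_F\HH(F)\to\bigoplus_{v\in\mathcal V}\PP(k_v)\half.
\end{equation}
Testing on characters and using Theorem \ref{thm:structure}, we see that \eqref{sum} is an isomorphism if and only if $\PP(k_w)\half=0$ for every valuation $w\notin\mathcal V$ which is adapted to some character. Every nontrivial valuation of a global field is a finite place, so we obtain:

\begin{cor}\label{cor:global}
For every global field $F$ there is an exact sequence
\[
0\to\bigoplus_{v\ \mathrm{finite}}\PP(k_v)\half\to H_3(\SL_2(F),\Z\half)\to\kind(F)\half\to0.
\]
The summand at $v$ is cyclic, its order is the odd part of $|k_v|+1$, and $a\in F^\times$ acts on it by $(-1)^{v(a)}$.
\end{cor}

\begin{exa}\label{exa:curves}
Let $F$ be the function field of a smooth projective curve over $\bar\Q$, and let $\mathcal V$ be the set of its points. An adapted valuation $w\notin\mathcal V$ is nontrivial on $\bar\Q$. Its value group contains $\Q$ but is not divisible, so it has rational rank at least $2$. Abhyankar's inequality gives $k_w=\bar\F_p$. Now $\PP(\bar\F_p)\half=0$, because $\PP(\F_q)\half$ and $\PP(\F_{q^2})\half$ have coprime orders. So \eqref{sum} is an isomorphism.

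For $F=\C(x)$ and $\mathcal V=\mathbb P^1(\C)$, the question whether the map is an isomorphism is raised in the introduction of \cite{H4}. It is not. The field $\C$ is abstractly isomorphic to the field of complex Puiseux series, so it has a valuation with value group $\Q$ and residue field $\C$. Extend this valuation by $w(x)=\sqrt2$. Then $w\notin\mathcal V$ is adapted to the character given by $\bar\chi(r+n\sqrt2)=(-1)^n$. Since $\PP(k_w)\half=\PP(\C)\half\ne0$, the map \eqref{sum} is not injective.
\end{exa}

\end{document}
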